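\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\join}{Join}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\lt}{\otimes^{\mathrm{L}}}

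\begin{document}

\title[The join formula without Tor-independence]{The join formula for cohomological supports\\ without Tor-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M,N$ be nonzero finitely generated modules over a local complete intersection $R$ of codimension $c\ge1$. Dao and Sanders showed that if all higher Tor modules vanish, then the cohomological support of $M\otimes_RN$ is the join of the supports of $M$ and $N$. We remove the hypothesis: these two sets always agree outside the supports of $\Tor^R_1(M,N),\dots,\Tor^R_b(M,N)$, for an explicit $b\le\dim R+2c-2$. The bound is optimal in every dimension and codimension. We also answer a question of Dao and Sanders by showing that the union of the supports of the first $n$ Tor modules stabilizes when $\dim R\le1$, but need not stabilize when $\dim R=2$.
\end{abstract}

\maketitle

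\section{Introduction}

Let $(R,\mm,k)$ be a local complete intersection of codimension $c\ge1$. Each finitely generated $R$-module $M$ has a cohomological support $V^*(M)$, a closed subset of $\PP^{c-1}$ that was introduced by Avramov \cite{Av} and Avramov and Buchweitz \cite{AB}. Dao and Sanders \cite[Theorem 3.1]{DS} proved that if $M,N$ are nonzero and $\Tor^R_{>0}(M,N)=0$, then
\[
V^*(M\otimes_RN)=\join(V^*(M),V^*(N)).
\]
They gave examples where each inclusion fails in the absence of Tor-independence, and asked how the join is related to the supports of the Tor modules in general.

The strongest earlier results that we know are due to Iyengar, Pollitz and Sanders \cite{IPS}. They proved the formula for the derived tensor product $M\lt_RN$ of any two modules, and more generally for dg modules over Koszul complexes. They deduced that the join lies in the union of the supports of the modules $\Tor_i^R(M,N)$ \cite[Theorem 6.6]{IPS}, which was Question 2 of \cite{DS}. Their method ties the number of Tor modules needed to the degrees of the generators of $\Ext_R(M,k)$ and $\Ext_R(N,k)$, and these can be arbitrarily large over a fixed ring. The derived formula also does not, by itself, bound the support of the module $M\otimes_RN$ from above.

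Our main result is a join formula for the ordinary tensor product of an arbitrary pair. To state it, set
\begin{align*}
q(M,N)&=\max\bigl(\{0\}\cup\{\depth R_\pp-\depth M_\pp-\depth N_\pp\mid \pp\in\Supp (M\otimes_R N)\}\bigr),\\
r(M,N)&=1+\dim\bigl(V^*(M)\cap V^*(N)\bigr),\qquad\text{where }\dim\emptyset=-1,\\
b(M,N)&=q(M,N)+2\min\{r(M,N),\,c-1\}.
\end{align*}
One always has $b(M,N)\le\dim R+2c-2$.

\begin{theorem}[Theorems \ref{main} and \ref{sharp}]
Let $M,N$ be nonzero finitely generated $R$-modules, and put $W=\bigcup_{i=1}^{b(M,N)}V^*(\Tor^R_i(M,N))$. Then
\[
V^*(M\otimes_RN)\cup W=\join(V^*(M),V^*(N))\cup W.
\]
For all $q\ge0$ and $0\le r<c$ with $q+2r>0$, there is an example of dimension $q$ and codimension $c$, with $q(M,N)=q$ and $r(M,N)=r$, in which the equality fails if the last Tor module is left out of $W$.
\end{theorem}

For Tor-independent modules $W$ is empty, and we recover the theorem of Dao and Sanders. In general, the theorem gives both inclusions with a number of Tor modules that is bounded in terms of the ring alone.

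One might hope to explain this finiteness by showing that $\bigcup_{i\le n}V^*(\Tor_i^R(M,N))$ is constant for large $n$. Whether that is so is Question 1 of \cite{DS}, to which we know no earlier answer.

\begin{theorem}[Proposition \ref{dimone} and Example \ref{wild}]
These unions stabilize if $\dim R\le1$. There are modules over a complete intersection of dimension two and codimension four for which they do not.
\end{theorem}

Section 2 recalls the background. The join formula is proved in Section 3. We use the K\"unneth formula that underlies \cite{IPS}, together with Koszul objects on cohomological operators as in \cite{AI,Be}. The new ingredient is a staggered truncation of these Koszul objects, which involves only the first few Tor modules. Section 4 lists some corollaries, Section 5 shows that the bound is optimal, and Section 6 treats stabilization and records a remaining question.

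\section{Background}

Modules are finitely generated, and complexes are graded homologically. We write $\sup Y=\sup\{i\mid \HH_i(Y)\ne0\}$. A \emph{free complex} is a bounded below complex of finitely generated free modules, and $\DD(R)$ is the derived category of complexes that are quasi-isomorphic to free complexes. We often use the standard fact that
\begin{equation}\label{orth}
\Hom_{\DD(R)}(U,Y)=0\quad\text{if } \HH_i(U)=0\text{ for all }i\le\sup Y.
\end{equation}

\subsection{The ring of cohomological operators}\label{ops}

Suppose that $R=Q/(f_1,\dots,f_c)$, where $Q$ is regular local and $f_1,\dots,f_c$ is a regular sequence in the square of its maximal ideal. Put $R_j=Q/(f_1,\dots,f_j)$, so that $R_0=Q$.

Given a free complex $Y$, lift its differential to a map $\tilde\partial$ of free $Q$-modules and write $\tilde\partial^2=\sum f_i\tilde\theta_i$. By \cite[Section 1]{Ei}, the reductions $\theta_i\colon Y\to\Sigma^2Y$ are chain maps. Up to homotopy they are independent of the choices and commute with all chain maps. They therefore define natural transformations $\theta_i\colon\mathrm{id}\to\Sigma^2$ on $\DD(R)$. Naturality for the maps $\Sigma^nR\to Y$ shows that
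\begin{equation}\label{ghost}
\theta_i\text{ induces zero on }\HH(Y).
\end{equation}
Letting $\chi_i$ act through $\theta_i$ makes $\Ext_R(Y,k)$ a graded module over $S=k[\chi_1,\dots,\chi_c]$, functorially in $Y$. It is finitely generated when $\HH(Y)$ is bounded \cite{Gu}.

We need resolutions on which the operators commute strictly. These come from the construction of Shamash and Eisenbud \cite[Theorems 7.1 and 7.2]{Ei}. Let $A$ be a finite $Q$-free resolution of an $R$-module $M$. There are endomorphisms $\sigma_\alpha$ of $A$ of degree $2|\alpha|-1$, for $\alpha\in\mathbb N^c$, such that $\sigma_0$ is the differential and $\sum_{\alpha+\beta=\gamma}\sigma_\alpha\sigma_\beta$ equals $f_i$ if $\gamma$ is the $i$th unit vector and $0$ otherwise. Let $D$ be the graded $Q$-dual of $Q[y_1,\dots,y_c]$, on which each $y_i$ acts with degree $-2$. Set
\[
\tilde F=D\otimes_QA,\qquad \tilde\partial=\sum_\alpha y^\alpha\otimes\sigma_\alpha .
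\]
Then $F=\tilde F\otimes_QR$ is a free resolution of $M$, which we call a \emph{standard resolution}. The $y_i$ commute with $\tilde\partial$, and $\tilde\partial^2=\sum f_iy_i$. The joint kernel of $y_{j+1},\dots,y_c$ on $F$ is $F^{(j)}\otimes_{R_j}R$, where $F^{(j)}$ is a standard resolution of $M$ over $R_j$. For $j\ge1$ the map $y_j$ is surjective on this kernel.

\subsection{Cohomological supports}

Let $\tilde k$ be an algebraic closure of $k$. For a module $M$, let $V(M)\subseteq\tilde k^c$ be the zero set of the annihilator of the $S$-module $\Ext_{\hat R}(\hat M,k)$. This is a cone, and the \emph{cohomological support} $V^*(M)\subseteq\PP^{c-1}_{\tilde k}$ is its projectivization. A linear change of the $f_i$ produces a linear change of coordinates, and when $k=\tilde k$ every change of coordinates arises in this way. The following facts come from \cite{Av,AB} and are also collected in \cite[Section 2]{DS}.

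\begin{theorem}\label{facts}
Let $M,N$ be $R$-modules.
\begin{enumerate}
\item The complexity $\cx M$ equals $1+\dim V^*(M)$. In particular, $V^*(M)$ is empty if and only if $\pd M<\infty$.
\item In a short exact sequence, the support of each term lies in the union of the supports of the other two.
\item $V^*(M)\cap V^*(N)=\emptyset$ if and only if $\Tor^R_{\gg0}(M,N)=0$.
\item If $R=Q/(f_1,\dots,f_c)$ and $k=\tilde k$, then $(a_1:\dots:a_c)$ lies in $V^*(M)$ if and only if $M$ has infinite projective dimension over $Q/(\sum\tilde a_if_i)$, where $\tilde a_i\in Q$ lifts $a_i$.
\item There is a flat local map from $R$ to a complete local complete intersection $\tilde R$ of codimension $c$, with maximal ideal $\mm\tilde R$ and residue field $\tilde k$, such that $V^*(M)=V^*(M\otimes_R\tilde R)$ for all $M$.
\end{enumerate}
\end{theorem}

\subsection{Geometric join}

\begin{definition}
The \emph{join} of closed sets $U,V\subseteq\PP^{c-1}_{\tilde k}$ is the closure of the union of $U$, $V$ and all lines through a point of $U$ and a different point of $V$.
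\end{definition}

Thus, for nonzero modules $M$ and $N$, the cone over $\join(V^*(M),V^*(N))$ is the closure of $\{u+v\mid u\in V(M),\ v\in V(N)\}$.

\subsection{The number $q(M,N)$}

\begin{lemma}\label{q}
Let $M,N$ be nonzero $R$-modules.
\begin{enumerate}
\item $q(M,N)$ is unchanged by the extension $R\to\tilde R$.
\item $q(M,N)\le\dim R-\max\{\depth M,\depth N\}$.
\item If $R=Q/(f_1,\dots,f_c)$, then $\sup(M\lt_QN)\le q(M,N)+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In passing from $\pp$ to a prime of $\tilde R$ lying over it, each of the three depths increases by the depth of the local fibre. That depth is zero for a prime minimal over $\pp\tilde R$. This gives (1), and we may now assume that $R=Q/(f_1,\dots,f_c)$. If $\mathfrak P\subset Q$ is the preimage of $\pp\in\Supp M$, then
\[
\depth R_\pp-\depth M_\pp=\pd_{Q_{\mathfrak P}}M_\pp-c\le\pd_QM-c=\dim R-\depth M.
\]
By symmetry, (2) follows. Finally, let $s=\sup(M\lt_QN)$ and take $\mathfrak P$ associated to $\Tor^Q_s(M,N)$. Auslander's formula \cite[Theorem 1.2]{Au} says that $s=\pd_{Q_{\mathfrak P}}M_\pp-\depth N_\pp$. The equality on the left of the display now gives (3).
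\end{proof}

\section{Joins of cohomological supports}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $R$ be a local complete intersection of codimension $c\ge1$, and let $M,N$ be nonzero $R$-modules. With $W=\bigcup_{i=1}^{b(M,N)}V^*(\Tor_i^R(M,N))$, we have
\[
V^*(M\otimes_RN)\cup W=\join(V^*(M),V^*(N))\cup W.
\]
\end{theorem}

By Theorem \ref{facts}(5) and Lemma \ref{q}(1), we may assume throughout the section that $R=Q/(f_1,\dots,f_c)$ and $k=\tilde k$. We abbreviate the three invariants to $q,r,b$, and write $T_i=\Tor_i^R(M,N)$.

Let $F$ and $G$ be standard resolutions of $M$ and $N$, with operators $y_1,\dots,y_c$ and $z_1,\dots,z_c$, and set $X=F\otimes_RG$. From now on an \emph{operator} is a $Q$-linear combination of the $y_i$ and $z_i$. Operators act on the lift $\tilde X=\tilde F\otimes_Q\tilde G$, where they commute with each other and with $\tilde\partial$. On $\tilde X$ we have $\tilde\partial^2=\sum f_i(y_i+z_i)$.

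For a list of operators $t=t_1,\dots,t_s$, let $\Lambda$ be the exterior algebra on elements $e_1,\dots,e_s$ of degree one. Define the free complex
\[
K(t)=\Lambda\otimes X,\qquad
\partial(\omega\otimes x)=(-1)^{|\omega|}\omega\otimes\partial x+\sum_ie_i\omega\otimes t_ix .
\]
Up to isomorphism it does not depend on the order of the list. If $t'$ is one more operator, there is an exact triangle
\begin{equation}\label{tri}
K(t,t')\longrightarrow K(t)\xrightarrow{\ \pm t'\ }\Sigma^2K(t)\longrightarrow\Sigma K(t,t').
\end{equation}
Its homology sequence shows that
\begin{equation}\label{sup}
\sup K(t,t')=\sup K(t)+1\quad\text{if $\HH(K(t))$ is bounded.}
\end{equation}

\begin{lemma}\label{koszul}
Let $t$ be a list of operators.
\begin{enumerate}
\item On $K(t)$, the map $\theta_i$ is represented by $y_i+z_i$.
\item $\Ext_R(K(t),k)$ is finitely generated over $k[y,z]=k[y_1,\dots,y_c,z_1,\dots,z_c]$, and the zero set of its annihilator is
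\[
\{(u,v)\in V(M)\times V(N)\mid t_i(u,v)=0\text{ for all }i\}.
\]
\item In $\DD(R_j)$ we have $K(y_{j+1},\dots,y_c)\simeq M\lt_{R_j}N\simeq K(z_{j+1},\dots,z_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula defining $K(t)$ also defines a lift $\Lambda\otimes\tilde X$, and the square of the lifted differential is again $\sum f_i(y_i+z_i)$. This is (1).

For the empty list, (2) follows from the K\"unneth isomorphism
\[
\Ext_R(X,k)\cong\Ext_R(M,k)\otimes_k\Ext_R(N,k).
\]
By \eqref{tri}, $\Ext_R(K(t,t'),k)$ is an extension of the kernel and the cokernel of $t'$ on $\Ext_R(K(t),k)$. Thus (2) follows by induction and Nakayama's lemma.

The fibre of a surjective chain map is quasi-isomorphic to its kernel. Applying this to $y_c,\dots,y_{j+1}$ in turn gives $K(y_{j+1},\dots,y_c)\simeq F^{(j)}\otimes_{R_j}G$. This proves (3) for the $y_i$, and the other case is symmetric.
\end{proof}

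The cone $V(M)\cap V(N)$ has dimension $r$. We can therefore choose linear forms $\ell_1,\dots,\ell_r$ in $c$ variables whose only common zero on it is the origin. For $\lambda\in k^r$, lift all coefficients to $Q$ and consider the list
\[
t^\lambda=t_1,\dots,t_r,\qquad t_i=\ell_i(y)-\lambda_i(y_1+z_1).
\]

\begin{lemma}\label{bounded}
For every $\lambda\in k^r$ we have $\sup K(t^\lambda)\le q+r$.
\end{lemma}

\begin{proof}
Set $K_j=K(t^\lambda,y_1+z_1,\dots,y_j+z_j)$. For $K_c$, a point $(u,v)$ of the set in Lemma \ref{koszul}(2) satisfies $v=-u$ and $\ell_i(u)=0$ for all $i$. Hence it is the origin, and $\Ext_R(K_c,k)$ is finite dimensional. The minimal free complex homotopy equivalent to $K_c$ is then bounded, so $\HH(K_c)$ is bounded. By Lemma \ref{koszul}(1), \eqref{ghost} and \eqref{tri}, each map $\HH(K_j)\to\HH(K_{j-1})$ is surjective. Therefore $K_0=K(t^\lambda)$ has bounded homology.

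Now we compute $\sup K(t^\lambda,y_1,\dots,y_c)$ in two ways, using \eqref{sup} and Lemma \ref{koszul}(3). This gives
\[
\sup K(t^\lambda)+c=\sup(M\lt_QN)+r,
\]
and Lemma \ref{q}(3) finishes the proof.
\end{proof}

Next we truncate. Let $X^{>n}$ be the subcomplex $\cdots\to X_{n+1}\to\partial X_{n+1}\to0$ of $X$, and let $\tau_nX=X/X^{>n}$. The first carries the homology $T_i$ for $i>n$, and the second carries it for $i\le n$. Every operator maps $X^{>n}$ into $X^{>n-2}$. So for $t=t_1,\dots,t_s$ we obtain a subcomplex and a quotient of $K(t)$:
\[
U_n(t)=\bigoplus_{j=0}^s\Lambda^j\otimes X^{>n-2j},\qquad
Y_n(t)=K(t)/U_n(t)=\bigoplus_{j=0}^s\Lambda^j\otimes\tau_{n-2j}X.
\]
Both are filtered by the subcomplexes coming from $\Lambda^{\ge j}$, and the displayed summands are the factors of the filtration. For $m\le n$ there is a projection $Y_n(t)\to Y_m(t)$.

\begin{lemma}\label{trunc}
Let $t=t_1,\dots,t_s$ be a list of operators.
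\begin{enumerate}
\item $Y_n(t)$ is built from $T_0,\dots,T_n$ by finitely many shifts and extensions, and $\sup Y_n(t)\le n$.
\item $\HH_i(U_n(t))=0$ for $i\le n-s$.
\item If $\sup K(t)\le n-s$, then $K(t)$ is a direct summand of $Y_n(t)$ in $\DD(R)$. Moreover, for $m\le n-s$ the projection $Y_n(t)\to Y_m(t)$ factors through $K(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$th factor of $Y_n(t)$ has homology in degrees at most $n-j$, and that of $U_n(t)$ has homology in degrees greater than $n-j$. The filtrations give (1) and (2). In (3), the inclusion $U_n(t)\to K(t)$ is zero in $\DD(R)$ by (2) and \eqref{orth}. Hence $Y_n(t)\cong K(t)\oplus\Sigma U_n(t)$. By (1), (2) and \eqref{orth}, every morphism $\Sigma U_n(t)\to Y_m(t)$ is zero.
\end{proof}

We will prove the theorem one point at a time. Given $a\in\PP^{c-1}_k$, we change coordinates so that $a=(1,0,\dots,0)$, and make the choices above in these coordinates. Let $\fa=(\chi_1-1,\chi_2,\dots,\chi_c)\subset S$. Forgetting the grading, define
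\[
\Phi(Y)=\Ext_R(Y,k)\otimes_SS_\fa\qquad\text{for }Y\in\DD(R).
\]
This contravariant functor ignores shifts and sends exact triangles to exact sequences. It turns $\theta_1$ into an isomorphism. If $\HH(Y)$ is bounded, then $\Phi(Y)$ is finitely generated over $S_\fa$. For a module $L$, we have $\Phi(L)\neq0$ if and only if $a\in V^*(L)$.

\begin{prop}\label{lower}
We have $\join(V^*(M),V^*(N))\subseteq\bigcup_{i=0}^{q+2r}V^*(T_i)$.
\end{prop}

\begin{proof}
The right side is closed, so it suffices to treat a point $a=u+v\neq0$ with $u\in V(M)$ and $v\in V(N)$. Normalize it as above, and take $\lambda_i=\ell_i(u)$. Then all the operators in $t^\lambda$ vanish at $(u,v)$. By Lemma \ref{koszul}(2), the localization of $\Ext_R(K(t^\lambda),k)$ at the point $(u,v)$ is nonzero. Since $\chi_i$ acts as $y_i+z_i$, this is a localization of $\Phi(K(t^\lambda))$, which is therefore nonzero.

By Lemmas \ref{bounded} and \ref{trunc}(3), $K(t^\lambda)$ is a summand of $Y_{q+2r}(t^\lambda)$. Lemma \ref{trunc}(1) now shows that $\Phi(T_i)\ne0$ for some $i\le q+2r$.
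\end{proof}

When $r=c$ this uses two more Tor modules than Theorem \ref{main} allows. The next result removes them.

\begin{prop}\label{top}
We have $V^*(M)\subseteq\bigcup_{i=0}^{q+2c-2}V^*(T_i)$.
\end{prop}

\begin{proof}
Put $n=q+2c-2$. Suppose that $a=(1,0,\dots,0)$ lies in $V^*(M)$ but in none of $V^*(T_0),\dots,V^*(T_n)$. By Theorem \ref{facts}(4), $M$ has infinite projective dimension over the hypersurface $R_1$, while $T_0,\dots,T_n$ have finite projective dimension over it.

Repeat the constructions of this section over $R_1$. We obtain a complex $X'\simeq M\lt_{R_1}N$ with two operators $y,z$, a complex $K'(z)$, and a functor $\Phi'$ on $\DD(R_1)$. Here $\Phi'(X')$ is a localization of
\[
E=\Ext_{R_1}(M,k)\otimes_k\Ext_{R_1}(N,k).
\]
A homogeneous element of $E$ vanishes in $\Phi'(X')$ exactly when a power of $y+z$ kills it.

For $t=y_2,\dots,y_c$, Lemma \ref{koszul}(3) gives an exact triangle $U_n(t)\to X'\to Y_n(t)\to$ in $\DD(R_1)$. By Lemma \ref{trunc}, we have $\Phi'(Y_n(t))=0$ and $\HH_i(U_n(t))=0$ for $i\le q+c-1$. Therefore \eqref{orth} shows that $\Phi'$ kills every morphism $X'\to Y$ with $\sup Y\le q+c-1$. We use this twice.

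First, $K'(z)\simeq M\lt_QN$ has no homology above degree $q+c$. So $\Phi'$ kills the morphism $X'\to\Sigma^{-1}K'(z)$ from \eqref{tri}. By exactness, $z$ acts injectively on $\Phi'(X')$.

Second, choose nonzero maps $\mu_0\colon M\to k$ and $\nu_0\colon N\to k$. The morphism $\mu_0\otimes\nu_0\colon X'\to k$ is killed by $\Phi'$, so $(y+z)^m(\mu_0\otimes\nu_0)=0$ in $E$ for some $m$. The component of bidegree $(0,2m)$ shows that $z^m\nu_0=0$. Hence there is a nonzero homogeneous $\nu\in\Ext_{R_1}(N,k)$ with $z\nu=0$.

Finally, $\Ext_{R_1}(M,k)$ is finitely generated over $k[y]$ and infinite dimensional. So it has a homogeneous element $\mu$ that no power of $y$ kills. Then
\[
(y+z)^m(\mu\otimes\nu)=y^m\mu\otimes\nu\ne0\quad\text{for all }m.
\]
Thus $\mu\otimes\nu$ is a nonzero element of $\Phi'(X')$ killed by $z$, a contradiction.
\end{proof}

We turn to the opposite inclusion. In the next two lemmas we assume that
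\begin{equation}\label{hyp}
b=q+2r\quad\text{and}\quad\Phi(T_i)=0\ \text{ for }1\le i\le b.
\end{equation}
It follows that $\Phi$ inverts the projection $\tau_nX\to\tau_mX$ whenever $0\le m\le n\le b$.

\begin{lemma}\label{eigen}
Assume \eqref{hyp}. If $\Phi(T_0)\ne0$, then $\Phi(Y_b(t^\lambda))\ne0$ for some $\lambda\in k^r$.
\end{lemma}

\begin{proof}
We first show that for $2\le n\le b$, the functor $\Phi$ inverts the map $\tau_nX\to\Sigma^2\tau_{n-2}X$ induced by $y_1+z_1$. Compare it with the composite
\[
\tau_nX\xrightarrow{\ \theta_1\ }\Sigma^2\tau_nX\longrightarrow\Sigma^2\tau_{n-2}X,
\]
which $\Phi$ does invert. By Lemma \ref{koszul}(1) and the naturality of $\theta_1$, the two agree after composition with $X\to\tau_nX$. Their difference thus factors through $\Sigma X^{>n}$, and it is zero by \eqref{orth}.

We now choose the $\lambda_i$ one at a time. For the empty list, $\Phi(\tau_bX)\cong\Phi(T_0)\ne0$. Suppose that $s<r$ and that $t=t_1,\dots,t_s$ has been chosen with $\Phi(Y_b(t))\ne0$. The operators $y_1+z_1$ and $\ell_{s+1}(y)$ induce chain maps $Y_b(t)\to\Sigma^2Y_{b-2}(t)$, and hence $S_\fa$-linear maps
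\[
\alpha,\beta\colon\Phi(Y_{b-2}(t))\longrightarrow\Phi(Y_b(t)),
\]
respectively. For $0\le j\le s$ we have $2\le b-2j\le b$. So the first paragraph applies to each factor of the filtration, and $\alpha$ is bijective.

Let $\lambda_{s+1}$ be an eigenvalue of $\beta\alpha^{-1}$ on $\Phi(Y_b(t))/\fa\Phi(Y_b(t))$, which is a nonzero vector space of finite dimension. Then $\Phi(t_{s+1})=\beta-\lambda_{s+1}\alpha$ is not surjective. The exact sequence
\[
0\to\Sigma Y_{b-2}(t)\to Y_b(t,t_{s+1})\to Y_b(t)\to0
\]
has connecting morphism $\pm t_{s+1}$. Hence $\Phi(Y_b(t,t_{s+1}))\ne0$.
\end{proof}

\begin{lemma}\label{halves}
Assume \eqref{hyp}, and let $\lambda\in k^r$. If $\Phi(K(t^\lambda))=0$, then $\Phi(Y_b(t^\lambda))=0$.
\end{lemma}

\begin{proof}
Write $Y_n=Y_n(t^\lambda)$. By Lemmas \ref{bounded} and \ref{trunc}(3), both projections
\[
Y_{b+r}\to Y_b\qquad\text{and}\qquad Y_b\to Y_{b-r}
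\]
factor through $K(t^\lambda)$, so $\Phi$ kills them. Let $Y_n'\subseteq Y_n$ be the subcomplex formed by the summands $\Lambda^j\otimes\tau_{n-2j}X$ with $2j\ge r$, and let $Y_n''=Y_n/Y_n'$.

If $2j\ge r$ and $j\le r$, then $0\le b-2j\le b+r-2j\le b$. So $\Phi$ inverts $Y'_{b+r}\to Y'_b$. The composite $Y'_{b+r}\to Y'_b\to Y_b$ factors through $Y_{b+r}\to Y_b$. Therefore $\Phi$ kills $Y'_b\to Y_b$.

If $0\le2j<r$, then $0\le b-r-2j\le b-2j\le b$. So $\Phi$ inverts $Y''_b\to Y''_{b-r}$. The composite $Y_b\to Y''_b\to Y''_{b-r}$ factors through $Y_b\to Y_{b-r}$. Therefore $\Phi$ kills $Y_b\to Y''_b$.

Both maps in the exact sequence $\Phi(Y''_b)\to\Phi(Y_b)\to\Phi(Y'_b)$ are thus zero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=c$, then $V^*(M)$ and the join both equal $\PP^{c-1}_k$, and $b=q+2c-2$. In this case the theorem follows from Proposition \ref{top}.

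Suppose that $r<c$, so that $b=q+2r$. By Proposition \ref{lower}, the join is contained in $V^*(T_0)\cup W$. Conversely, let $a$ be a point outside both $W$ and the join. Then \eqref{hyp} holds. Choose $h\in S$ that vanishes on the cone over the join, with $h(a)\ne0$. By Lemma \ref{koszul}, $h$ acts nilpotently on $\Ext_R(K(t^\lambda),k)$ for every $\lambda$. Hence $\Phi(K(t^\lambda))=0$, and Lemma \ref{halves} gives $\Phi(Y_b(t^\lambda))=0$ for every $\lambda$. By Lemma \ref{eigen} we have $\Phi(T_0)=0$, that is, $a\notin V^*(M\otimes_RN)$.
\end{proof}

\section{Corollaries of Theorem \ref{main}}

In this section $M,N$ are nonzero modules over a local complete intersection $R$ of codimension $c\ge1$, and $b$ is any integer with $b\ge b(M,N)$. By Lemma \ref{q}(2), one may take $b=\dim R+2c-2$ for all pairs. The first corollary weakens the hypothesis of \cite[Theorem 3.1]{DS} in two ways: it concerns only finitely many Tor modules, and they need not vanish.

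\begin{corollary}
If $\Tor_i^R(M,N)$ has finite projective dimension for $1\le i\le b$, then $V^*(M\otimes_RN)=\join(V^*(M),V^*(N))$.
\end{corollary}

\begin{proof}
The set $W$ is empty by Theorem \ref{facts}(1).
\end{proof}

\begin{corollary}
Set $e=1+\dim\join(V^*(M),V^*(N))$. Then
\[
\max\{\cx M,\cx N\}\le e\le\max_{0\le i\le b}\cx\Tor^R_i(M,N).
\]
If $\cx\Tor_i^R(M,N)<e$ for $1\le i\le b$, then $\cx(M\otimes_RN)=e$.
\end{corollary}

\begin{proof}
The join contains $V^*(M)$ and $V^*(N)$. Now compare dimensions in Theorem \ref{main}, using Theorem \ref{facts}(1).
\end{proof}

\begin{corollary}
Let $L$ be a module with $\Tor^R_{\gg0}(\Tor^R_i(M,N),L)=0$ for $0\le i\le b$. Then $\Tor^R_{\gg0}(M,L)=0=\Tor^R_{\gg0}(N,L)$.
\end{corollary}

\begin{proof}
By Theorems \ref{facts}(3) and \ref{main}, $V^*(L)$ misses the join. Hence it misses $V^*(M)$ and $V^*(N)$.
\end{proof}

\section{Optimality of the bound}

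Here we show that no Tor module at the top of the range in Theorem \ref{main} can be spared.

\begin{theorem}\label{sharp}
Let $d\ge0$ and $0\le r<c$. There are a local complete intersection $R$ of dimension $d$ and codimension $c$, nonzero modules $M,N$ with $q(M,N)=d$ and $r(M,N)=r$, and a point $a\in V^*(M)$ such that
\[
a\notin V^*(\Tor_i^R(M,N))\quad\text{for }0\le i<d+2r=b(M,N).
\]
\end{theorem}

The plan is to build a resolution of $M$ whose first $d+2r$ differentials vanish after tensoring with $N$. Each new equation will contribute two such differentials, and each new dimension will contribute one. Let $k$ be an algebraically closed field.

\begin{lemma}\label{deep}
Over $B_r=k[s,w_1,\dots,w_r]/(s^2,w_1^3,\dots,w_r^3)$ there is a minimal exact complex $F$ of finitely generated free modules with the following properties.
\begin{enumerate}
\item The differentials $\partial_1,\dots,\partial_{2r}$ have entries in $(w_1,\dots,w_r)$.
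\item For $i\gg0$ there are basis elements $\epsilon_i\in F_i$ with $\partial\epsilon_i=s\epsilon_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=0$, take the doubly infinite complex in which every map is multiplication by $s$ on $B_0$. Suppose that $F$ has been constructed over $B_r$, and put $m=2r$ and $w=w_{r+1}$. Consider the following complexes $P,J,I$ and chain maps $P\xrightarrow{\alpha}J\xrightarrow{\beta}I$ over $A=k[w]/(w^3)$. The column containing $A$ three times is degree zero.
\[
\begin{array}{cccccccccccc}
P:&\cdots\xrightarrow{\,w\,}&A&\xrightarrow{w^2}&A&\xrightarrow{\,w\,}&A&\longrightarrow&0&\longrightarrow&0&\longrightarrow\cdots\\
&&\downarrow{\scriptstyle w}&&\downarrow{\scriptstyle 1}&&\downarrow{\scriptstyle w}&&\downarrow&&\downarrow\\
J:&\cdots\xrightarrow{w^2}&A&\xrightarrow{\,w\,}&A&\xrightarrow{w^2}&A&\xrightarrow{w^2}&A&\xrightarrow{\,w\,}&A&\xrightarrow{w^2}\cdots\\
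&&\downarrow&&\downarrow&&\downarrow{\scriptstyle w}&&\downarrow{\scriptstyle 1}&&\downarrow{\scriptstyle w}\\
I:&\cdots\longrightarrow&0&\longrightarrow&0&\longrightarrow&A&\xrightarrow{\,w\,}&A&\xrightarrow{w^2}&A&\xrightarrow{\,w\,}\cdots
\end{array}
\]
The diagram continues with period two at both ends. Each row has homology only in degree zero, where it is $A/(w)$, $(w)/(w^2)$ and $(w^2)$ respectively. So $\alpha$ and $\beta$ are quasi-isomorphisms.

Let $G^{(i)}$ be $P$ for $i>m$, $J$ for $0\le i\le m$, and $I$ for $i<0$. Let $\gamma_i\colon G^{(i)}\to G^{(i-1)}$ be $\alpha$ for $i=m+1$, $\beta$ for $i=0$, and the identity otherwise. Form the double complex with terms $F_i\otimes_kG^{(i)}_j$, horizontal maps $\partial_i\otimes\gamma_i$, and vertical maps given by the differentials of the $G^{(i)}$. Each diagonal has finitely many nonzero terms. So the total complex $F'$ is a minimal complex of finitely generated free $B_{r+1}$-modules. Taking vertical homology leaves a single row, which is isomorphic to $F$. Hence $F'$ is exact.

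We claim that $\partial'_n$ has entries in $(w_1,\dots,w_{r+1})$ for $0\le n\le m+1$. This is clear for the vertical maps, and for the horizontal maps with $1\le i\le m$. Consider a nonzero horizontal map leaving position $(i,j)$, where $i+j=n$.
\begin{itemize}
\item If $i\ge m+1$, then $j\ge0$. So $(i,j)=(m+1,0)$, and the map is a multiple of $\alpha_0=w$.
\item If $i\le0$, then $j\le0$. So $(i,j)=(0,0)$, and the map is a multiple of $\beta_0=w$.
\end{itemize}
This proves the claim, and after a shift $F'$ satisfies (1). The elements $\epsilon_i\otimes1\in F_i\otimes_kP_0$ give (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Set
\[
R=B_r[[x_1,\dots,x_d,v_1,\dots,v_{c-1-r}]]/(v_1^2,\dots,v_{c-1-r}^2),
\]
and let $N=R/(w_1,\dots,w_r,x_1,\dots,x_d)$. Let $a$ be the point corresponding to the equation $s^2$. The module $N$ is a quotient of the hypersurface $s^2=0$ by a regular sequence, so $a\notin V^*(N)$. Its Betti numbers are those of $k$ over $k[[w,x]]/(w_1^3,\dots,w_r^3)$, so $\cx N=r$.

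Extend the complex $F$ of Lemma \ref{deep} to $R$, and put $L=\coker\partial_1$. This is a maximal Cohen--Macaulay module. For $n\gg0$, the elements $\epsilon_i$ with $i\ge n$ give a degreewise split embedding of the minimal resolution of $R/sR$ into that of the syzygy $\Omega^nL$. Thus $\Ext_R(R/sR,k)$ is a quotient of $\Ext_R(\Omega^nL,k)$. As $V^*(R/sR)=\{a\}$, we conclude that $a\in V^*(L)$.

Put $\mathfrak x=(x_1,\dots,x_d)$, an $\mm$-primary ideal. Starting from $L_d=L$, we construct exact sequences
\[
0\to L_j\xrightarrow{\ \phi\ }R^{n_j}\to L_{j-1}\to0\qquad(j=d,\dots,1)
\]
with $\phi(L_j)\subseteq\mathfrak xR^{n_j}$. We arrange that each $L_j$ has depth at least $j$ and is maximal Cohen--Macaulay or zero at every nonmaximal prime.

Given $L_j$ with $j\ge1$, let the components of $\phi$ be generators of $\mathfrak x\Hom_R(L_j,R)$. At a nonmaximal prime $\pp$ they generate $\Hom_R(L_j,R)_\pp$. Since $R_\pp$ is Gorenstein, $\phi_\pp$ is then injective, and its cokernel has no higher Ext into $R_\pp$. So this cokernel is maximal Cohen--Macaulay or zero. The kernel of $\phi$ has finite length, and it is zero because $\depth L_j\ge1$. The depth lemma gives $\depth L_{j-1}\ge j-1$.

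Let $M=L_0$. Then $V^*(M)=V^*(L)$ contains $a$. Splicing the sequences above with $F_{\ge0}$ gives a resolution of $M$ whose first $d+2r$ differentials have entries in the annihilator of $N$. For $i<d+2r$, the module $\Tor_i^R(M,N)$ is therefore a direct sum of copies of $N$, and its support misses $a$.

Theorem \ref{main} now forces $b(M,N)\ge d+2r$. Since $q(M,N)\le d$ and $r(M,N)\le\cx N=r$, equality holds in all three.
\end{proof}

\section{Questions and examples}

Theorem \ref{main} shows that the part of $\bigcup_{i\le n}V^*(\Tor_i^R(M,N))$ inside the join is constant for $n\ge b(M,N)$. Question 1 of \cite{DS} asks whether the whole union is eventually constant. In low dimension it is.

\begin{prop}\label{dimone}
If $\dim R\le1$, then $\bigcup_{i\le n}V^*(\Tor_i^R(M,N))$ is constant for $n\gg0$.
\end{prop}

\begin{proof}
We keep the reductions and notation of Section 3, and write $(-)^\vee=\Hom_R(-,R)$. Let $Z_n$ and $B_n$ be the cycles and boundaries in $X_n$. Being submodules of free modules, they are maximal Cohen--Macaulay or zero. So the sequences $0\to B_{n-1}^\vee\to X_n^\vee\to Z_n^\vee\to0$ are exact.

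By construction $\bigoplus X_n^\vee$ is finitely generated over $R[y_1,\dots,y_c,z_1,\dots,z_c]$. Hence so are $\bigoplus Z_n^\vee$ and $\bigoplus B_n^\vee$. Their Koszul complexes on these $2c$ variables are therefore exact in internal degrees $n\gg0$. Duality preserves exact sequences of maximal Cohen--Macaulay modules, so we obtain an exact sequence
\[
0\to Z_n\to Z_{n-2}^{\oplus2c}\to\cdots\to Z_{n-4c}\to0,
\]
and the corresponding subcomplex of boundaries is exact too. The quotient is an exact sequence $0\to T_n\to T_{n-2}^{\oplus 2c}\to\cdots\to T_{n-4c}\to0$. By Theorem \ref{facts}(2), $V^*(T_n)\subseteq\bigcup_{i<n}V^*(T_i)$ for $n\gg0$.
\end{proof}

In dimension two the answer is negative. The idea of producing infinitely many varieties from a linear recurrence is borrowed from Katzman's local cohomology module with infinitely many associated primes \cite{Ka}.

\begin{example}\label{wild}
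Let
\[
C=\CC[s,t]/(s^2,t^2),\qquad B=C[x_1,x_2],\qquad A=B[p_1,p_2]/(p_1^2,p_2^2),
\]
and let $R$ be the localization of $A$ at the ideal of all the variables. It is a complete intersection of dimension two and codimension four. Let $\mathcal L\subset\PP^3$ be the line of equations $a_1s^2+a_2t^2$. We construct $M$ and $N$ such that each $V^*(\Tor_i^R(M,N))$ meets $\mathcal L$ in a finite set, while the union of these finite sets is infinite. In particular, the unions in Proposition \ref{dimone} do not stabilize.

\smallskip
\emph{The modules.} The $A$-module $B=A/(p_1,p_2)$ has a free resolution $G$ with basis $e_{i,j}$ in degree $i+j$, for $i,j\ge0$, and differential
\[
\partial e_{i,j}=p_1e_{i-1,j}+(-1)^ip_2e_{i,j-1}.
\]
Symbols with a negative index are zero. The rules $\xi e_{i,j}=x_1e_{i-2,j}$ and $\eta e_{i,j}=x_2e_{i,j-2}$ define commuting chain maps. Put
\[
\phi=\xi^2-\xi\eta\,\Theta-\eta^2\Delta\colon G^{\oplus2}\to\Sigma^4G^{\oplus2},\qquad
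\Theta=\begin{pmatrix}s&t\\t&s\end{pmatrix},\quad
\Delta=\begin{pmatrix}2&0\\0&1/2\end{pmatrix}.
\]
The complex $K=\Sigma^{-1}\operatorname{cone}(\phi)$ has no homology above degree three. So $K_{\ge3}$ resolves $M_0=\coker(K_4\to K_3)$. Let $M$ and $N$ be the localizations of $M_0$ and $B$. The complex $\Gamma=G\otimes_AB$ has zero differential, so for $i\ge0$ we have
\[
\Tor_i^A(M_0,B)\cong\ker\bigl(\Gamma_{i+3}^{\oplus2}\xrightarrow{\phi}\Gamma_{i-1}^{\oplus2}\bigr)\oplus\coker\bigl(\Gamma_{i+4}^{\oplus2}\xrightarrow{\phi}\Gamma_i^{\oplus2}\bigr).
\]

\smallskip
\emph{The Tor modules as $C$-modules.} We have $\Gamma=\bigoplus_{i,j}C[\xi,\eta]e_{i,j}$, and
\[
C[\xi,\eta]e_{i,j}\cong C[\xi,\eta]/(\xi^m,\eta^n),\qquad m=\lfloor i/2\rfloor+1,\quad n=\lfloor j/2\rfloor+1.
\]
On $C[\xi,\eta]^{\oplus2}$ the map $\phi$ is injective. Let $E=\bigoplus E_l$ be its cokernel, graded by degree in $\xi,\eta$. The kernel and cokernel of $\phi$ on the summand indexed by $(i,j)$ are then the first and zeroth Koszul homology of $\xi^m,\eta^n$ on $E$. In degree $l$ the Koszul complex is
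\begin{equation}\label{strand}
0\to E_{l-m-n}\to E_{l-m}\oplus E_{l-n}\to E_l\to0.
\end{equation}
Now $E_0=C^2$, and $E_l=\eta^lC^2\oplus\xi\eta^{l-1}C^2$ is free of rank four for $l\ge1$. Thus $\eta\colon E_l\to E_{l+1}$ is split injective for $l=0$ and bijective for $l\ge1$. Since $\Delta$ is invertible, the same holds for $\xi$.

If $l>m$, we can cancel $E_{l-m}$ against $E_l$ in \eqref{strand}, and what remains is a split injection. The same applies if $l>n$. If $l\le\min\{m,n\}$, then \eqref{strand} is already a split injection unless $l=m=n$. So its homology is free over $C$ except possibly when $l=m=n$.

In that case \eqref{strand} is quasi-isomorphic to the map $\Psi_n\colon C^2\to C^2$ defined by
\[
\xi^ne\equiv\xi\eta^{n-1}\Psi_ne\pmod{\eta^nC^2}\qquad(e\in C^2).
\]
The relation $\phi$ gives $\Psi_n=\Psi_{n-1}\Theta+\Psi_{n-2}\Delta$, with $\Psi_0=0$ and $\Psi_1=1$. So $\Psi_n$ is the sum of all words of weight $n-1$ in $\Theta$ and $\Delta$, where $\Theta$ has weight one and $\Delta$ has weight two. For odd $n$ it is invertible, being a power of $\Delta$ modulo $(s,t)$. For $n=2h$, since $(s,t)^3=0$,
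\[
\Psi_{2h}=\sum_{i=0}^{h-1}\Delta^i\Theta\Delta^{h-1-i}
=\begin{pmatrix}2^{h-1}hs&\gamma_ht\\ \gamma_ht&2^{1-h}hs\end{pmatrix},
\qquad \gamma_h=\tfrac23(2^h-2^{-h}).
\]
Constant row and column operations turn this into $\operatorname{diag}(\ell_h^+,\ell_h^-)$, where $\ell_h^\pm=hs\pm\gamma_ht$. The annihilator of $\ell_h^\pm$ in $C$ is generated by $\ell_h^\mp$. So both the kernel and the cokernel of $\Psi_{2h}$ are isomorphic to $C/(\ell_h^+)\oplus C/(\ell_h^-)$.

For a given $h$, these modules arise from only four pairs $(i,j)$, and they lie in homological degrees at least $4h-4$. Hence, as a $C$-module, each $\Tor^A_i(M_0,B)$ is the direct sum of a free module and finitely many modules $C/(\ell_h^\pm)$. Every $h\ge1$ occurs for some $i$.

\smallskip
\emph{The supports.} For $a\in\mathcal L$, let $C_a=\CC[s,t]_{(s,t)}/(a_1s^2+a_2t^2)$. The module $\Tor^A_i(M_0,B)$ is finitely generated and graded over the polynomial ring $C_a[x_1,x_2,p_1,p_2]$. Its projective dimension is thus unchanged by localization at the homogeneous maximal ideal. By the syzygy theorem, that dimension is finite if and only if the projective dimension over $C_a$ is finite. Since $\pd_{C_a}C=1$, Theorem \ref{facts}(4) shows that only the summands $C/(\ell_h^\pm)$ matter.

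Let $a(h)=(h^2:-\gamma_h^2)$ be the point of $\mathcal L$ given by the equation $\ell_h^+\ell_h^-$. If $a\ne a(h)$, then $\ell_h^\pm$ is regular on $C_a$ and $C/(\ell_h^\pm)=C_a/(\ell_h^\pm)$, so this module has finite projective dimension over $C_a$. It is not free over the Artinian ring $C$, so its support over $C$ is nonempty and must be $\{a(h)\}$.

Therefore each $V^*(\Tor_i^R(M,N))\cap\mathcal L$ is finite, and the union of these sets is $\{a(h)\mid h\ge1\}$. This set is infinite because $\gamma_h/h\to\infty$.
\end{example}

The examples of Section 5 show that the range in Theorem \ref{main} is optimal for the equality, because it is already optimal for the inclusion of the join in the union of the supports of the Tor modules. We have not determined the optimal range for the other inclusion taken alone.

\begin{question}
For given $q(M,N)$ and $r(M,N)$, what is the least $n$ for which one always has
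\[
V^*(M\otimes_RN)\subseteq\join(V^*(M),V^*(N))\cup\bigcup_{i=1}^nV^*(\Tor_i^R(M,N))\,?
\]
\end{question}

\begin{thebibliography}{10}

\bibitem{Au}
M.~Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{Av}
L.~L. Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem{AB}
L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{AI}
L.~L. Avramov and S.~B. Iyengar, \emph{Constructing modules with prescribed cohomological support}, Illinois J. Math. \textbf{51} (2007), 1--20.

\bibitem{Be}
P.~A. Bergh, \emph{On support varieties for modules over complete intersections}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3795--3803.

\bibitem{DS}
H.~Dao and W.~T. Sanders, \emph{Cohomological support and the geometric join}, Doc. Math. \textbf{22} (2017), 1593--1614; arXiv:1602.00429.

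\bibitem{Ei}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{Gu}
T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{IPS}
S.~B. Iyengar, J.~Pollitz and W.~T. Sanders, \emph{Cohomological supports of tensor products of modules over commutative rings}, Res. Math. Sci. \textbf{9} (2022); arXiv:2203.07174.

\bibitem{Ka}
M.~Katzman, \emph{An example of an infinite set of associated primes of a local cohomology module}, J. Algebra \textbf{252} (2002), 161--166.

\end{thebibliography}

\end{document}
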